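\documentclass{amsart}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{problem}{Problem}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\saw}{\operatorname{saw}}

\title[Areas of $\eps$-neighborhoods and analytic classification]
{Areas of $\eps$-neighborhoods of orbits and analytic classification of parabolic diffeomorphisms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that the ordinary area of the $\eps$-neighborhoods of one attracting orbit determines the analytic class of a parabolic germ $f:(\C,0)\to(\C,0)$, up to complex conjugation. It is enough to know the complex dimensions of the orbit and their principal parts. These data even determine the germ up to a Euclidean isometry, unless the orbit lies on a regular real-analytic arc through the origin. This exception is exact: for every such orbit, uncountably many non-congruent germs produce the same area function. We also find the precision with which the area must be known in order to give the formal class up to complex conjugation.
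\end{abstract}

\maketitle

\section{Introduction}\label{sec1}

\subsection{Motivation}
A parabolic germ
\begin{equation}\label{germ}
f(z)=z+a_1z^{k+1}+a_2z^{k+2}+\ldots,\qquad k\geq1,\ a_1\neq0,
\end{equation}
is formally conjugate to $z+z^{k+1}+az^{2k+1}$ for a unique $a\in\C$. Its analytic class depends on the formal type $(k,a)$ and on $2k$ functional invariants, the \'Ecalle--Voronin moduli.

Resman \cite{R1} showed, for $k\ge2$, how to compute $(k,a)$ from the $\eps$-neighborhoods of one orbit. She used the \emph{directed area}, a complex number which records the area together with the direction of the center of mass. The direction was added because the initial terms of the ordinary area give only $\re a$. In \cite[Section 5.1]{R1} she asked whether the directed area for one orbit determines the analytic class. We study the question for the ordinary area.

\begin{problem}\label{p1}
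Does the area of the $\eps$-neighborhoods of one orbit determine the analytic class of the germ?
\end{problem}

The closest earlier results are the following. In \cite{R2} it is shown that the germ is determined by the complex-valued function ``area times center of mass'' on an interval $(0,\eps_0)$. The singularities of this function reveal the positions of the points of the orbit. Marde\v si\'c, Radunovi\'c and Resman \cite{MRR} read the formal class of a \emph{real} germ from the complex dimensions of a real orbit, and raised the problem of reading the analytic class from the full expansion. Klime\v s, Marde\v si\'c, Radunovi\'c and Resman \cite{KMRR} recovered the \'Ecalle--Voronin moduli from the length of the $\eps$-neighborhoods of a \emph{real} orbit. For a complex orbit $\{z_n\}$, their method takes as input the points $z_n$ or the complex differences $z_{n+1}-z_n$.

In all these results the differences $z_{n+1}-z_n$ are available together with their arguments. The area sees only their moduli. It is also unchanged when the orbit is reflected, so Problem~\ref{p1} can only be solved up to complex conjugation. We prove that this is the only ambiguity, for every germ \eqref{germ} and every attracting orbit. This leads to a stronger question.

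\begin{problem}\label{p2}
Does the area determine the germ itself, up to an isometry of the plane?
\end{problem}

We answer it completely. The answer is yes if and only if the orbit does not lie on a regular real-analytic arc through the origin.

\subsection{Definitions and notations}
For a function or a series $p$, put $p^*(z)=\overline{p(\bar z)}$. We call $p$ \emph{real} if $p^*=p$. A function is \emph{flat}, or $O(\eps^\infty)$, if it is $O(\eps^N)$ for all $N$. We write
$$\rho=\frac{k+1}{2}-a,\qquad \theta=\frac{k}{k+1}.$$

An \emph{attracting orbit} $S=S^f(z_0)$ is a sequence $z_n=f^{\circ n}(z_0)\neq0$, $n\geq0$, which tends to $0$ and lies in a disc centered at $0$ on which $f$ is holomorphic and injective. Its $\eps$-neighborhood $S_\eps$ is the union of the open discs $K(z_n,\eps)$, and $A(S_\eps)$ is its area. The \emph{tube zeta function} \cite{LRZ} of $S$ is
$$\zeta_S(s)=\int_0^1\eps^{s-3}A(S_\eps)\,d\eps.$$
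It extends meromorphically to $\C$, by Lemma~\ref{zeta} below. Its poles are the \emph{complex dimensions} of $S$.

We now recall the classical sectorial normalization. Consider the vector field $X$ and its time function $\tau$,
$$X=-\frac{u^{k+1}}{k-\rho u^k}\frac{d}{du},\qquad \tau(u)=u^{-k}+\rho\log u,\qquad X\tau=1.$$
Let $\varphi^p$, $p\in\C$, be the flow of $X$. The germ $\varphi^1$ has formal type $(k,a)$, so there is an invertible formal series $\hat h$ with $f\circ\hat h=\hat h\circ\varphi^1$. For small $r>0$ and $0\leq j\leq 2k$, let
$$V_j=\Big\{0<|u|<r,\ \big|\arg u-\tfrac{j\pi}{k}\big|<\tfrac{3\pi}{4k}\Big\}.$$
Intersections of these sectors, and the branch of $\tau$, refer to the indicated values of $\arg u$.

\begin{proposition}[Sectorial normalization, \cite{E,V,Mal}, see also {\cite[\S21]{IY}}]\label{EV}\
\begin{itemize}
\item[(i)] On each $V_j$ there is a unique holomorphic map $h_j$ with asymptotic development $\hat h$ such that $f\circ h_j=h_j\circ\varphi^1$. The development is of Gevrey order $1/k$, and $h_{2k}=h_0$.
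\item[(ii)] There are holomorphic germs $P_0,\ldots,P_{2k-1}$ vanishing at $0$ such that, in a sector around the bisector of $V_j\cap V_{j+1}$,
$$h_{j+1}(u)=h_j\big(\varphi^{P_j(w)}(u)\big),\qquad w=\exp\big(-2\pi i(-1)^j\tau(u)\big).$$
\end{itemize}
\end{proposition}

The germs $P_j$ represent the \'Ecalle--Voronin moduli. We shall also use Watson's lemma \cite{LR}: a holomorphic function whose Gevrey development of order $1/k$ is zero, on a sector of opening greater than $\pi/k$, vanishes identically.

Let an attracting orbit be given. Composing $\hat h$ with a rotation by a $k$-th root of unity and with a suitable $\varphi^p$, we can and always do arrange that
\begin{equation}\label{psi}
z_n=\psi(n)\ \text{ for all large } n,\qquad\text{where }\psi=h_0\circ\tau^{-1}.
\end{equation}

\section{Main results}\label{sec2}

\begin{definition}[Fractal equivalence]
Two orbits $S$ and $\tilde S$ are \emph{fractally equivalent} if they have the same complex dimensions with the same principal parts, that is, if $\zeta_S-\zeta_{\tilde S}$ is entire.
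\end{definition}

This holds if $A(S_\eps)=A(\tilde S_\eps)$ for small $\eps$, or merely if the difference is flat.

\begin{definition}[Orbit of real type]
An orbit is \emph{of real type} if all but finitely many of its points lie on a regular real-analytic arc through $0$. Equivalently, some germ of a holomorphic diffeomorphism of $(\C,0)$ sends $z_n$ to $\R$ for all large $n$.
\end{definition}

In such a coordinate $f$ is real, since it takes real values on a real sequence tending to $0$. Hence a germ which is not analytically conjugate to a real germ has no orbits of real type. This applies, for instance, whenever $\im a\ne0$.

\begin{theorem}[Analytic class and rigidity]\label{main}
Let $S=\{z_n\}$ and $\tilde S=\{\tilde z_n\}$ be fractally equivalent attracting orbits of parabolic germs $f$ and $\tilde f$. Then there is a germ $H$ of a holomorphic or antiholomorphic diffeomorphism of $(\C,0)$ such that
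$$H\circ f=\tilde f\circ H,\qquad H(z_n)=\tilde z_n\ \text{ for all large }n.$$
In particular, $\tilde f$ is analytically conjugate to $f$ or to $f^*$. Moreover, at least one of the following holds:
\begin{itemize}
\item[(i)] $H$ can be chosen to be a rotation or a reflection;
\item[(ii)] both orbits are of real type, and $H$ can be chosen holomorphic.
\end{itemize}
\end{theorem}

The second result shows that rigidity fails for \emph{every} orbit of real type, even if the area is known exactly.

\begin{theorem}[Flexibility of orbits of real type]\label{flex}
Let $S^f(z_0)$ be of real type. There exist $n_0$, $\eps_0>0$ and uncountably many parabolic germs, no two of them conjugate by a rotation or a reflection, each of which has an attracting orbit $\tilde S$ with
$$A(\tilde S_\eps)=A\big(S^f(z_{n_0})_\eps\big),\qquad 0<\eps<\eps_0.$$
\end{theorem}

The directed area of \cite{R1} is $A(S_\eps)\,\mathbf t/|\mathbf t|$, where $\mathbf t$ is the center of mass of $S_\eps$. It removes the reflection, which answers the question of \cite{R1} in its original form.

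\begin{corollary}[Directed area]\label{dir}
If attracting orbits of $f$ and $\tilde f$ have the same directed area for all small $\eps$, then $f$ and $\tilde f$ are analytically conjugate.
\end{corollary}

Finally, we give the counterpart of \cite[Theorem 1]{R1} for the ordinary area. It holds for all $k\geq1$.

\begin{theorem}[Formal class from the ordinary area]\label{formal}
For every attracting orbit $S$, as $\eps\to0$,
\begin{equation}\label{dev}
\begin{split}
A(S_\eps)=\sum_{j=-k}^{k-1}c_j\,\eps^{2+\frac{j}{k+1}}&+\sum_{j=0}^{k-1}c_j'\,\eps^{2+\frac{j}{k+1}}\log\eps\\
&+\mathcal Q\,\eps^{2+\theta}\log^2\eps+O\big(\eps^{2+\theta}|\log\eps|\big).
\end{split}
\end{equation}
The orbit has box dimension $\theta$ and Minkowski content $\mathcal M=c_{-k}>0$. With $\mathcal R=c_0'$,
\begin{equation}\label{formulas}
\begin{split}
\re a&=(k+1)\Big(\frac12-\frac{\mathcal R}{\pi}\Big),\\
(\im a)^2&=-\frac{k(k+2)(3k+2)}{4\pi(k+1)}\,\tan\Big(\frac{\pi}{2k+2}\Big)\,\mathcal M\,\mathcal Q.
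\end{split}
\end{equation}
The precision is optimal: whenever $\re a=\re\tilde a$, there are germs of types $(k,a)$ and $(k,\tilde a)$ with orbits whose areas differ by $O(\eps^{2+\theta}\log^2\eps)$.
\end{theorem}

In contrast, no finite precision gives the analytic class, see Remark~\ref{finite}.

\section{Proof of Theorem~\ref{formal}}\label{sec3}

The proof has two steps. Lemma~\ref{area} expresses the area through the distances $d_n=|z_{n+1}-z_n|$, and Lemma~\ref{devT} gives the development of the time at which these distances reach a given size. Auxiliary propositions are collected in the Appendix.

We work in the ring $\LL=\C[L][[x]]$, where $x$ stands for $t^{-1/k}$ and $L$ for $\log t$. It carries the derivations $D=d/dt$ and $\partial_L$, and $*$ acts on it by conjugating the coefficients. By Proposition~\ref{ring}, $\tau^{-1}(t)$ has a development $\hat u\in\LL$. Put
$$\hat G=f\circ\hat h-\hat h=cu^{k+1}+\ldots,\qquad c=-\hat h'(0)/k.$$
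Then $\psi(t)$ and $g(t)=\psi(t+1)-\psi(t)$ have the developments $\hat\psi=\hat h(\hat u)$ and $\hat g=\hat G(\hat u)$. They hold in a sector around $\R_+$, so they can be differentiated term by term.

The function $d=(gg^*)^{1/2}$ is holomorphic in such a sector and satisfies
$$d(t)\sim|c|\,t^{-\nu},\quad \nu=1+\tfrac1k,\qquad d(n)=d_n\ \text{ for large }n.$$
It is decreasing and convex for large real $t$. Its inverse $T(\delta)$ is the \emph{continuous critical time}, a device which we take from the study of real orbits in \cite{MRRZ,MRR,KMRR}. For small $\delta$, the counting function $\mathcal N(\delta)=\#\{n\geq0: d_n>\delta\}$ is
\begin{equation}\label{count}
\mathcal N(\delta)=T(\delta)+\tfrac12+\saw(T(\delta)),\qquad \saw(t)=\lceil t\rceil-t-\tfrac12.
\end{equation}
The function $\saw$ is periodic with mean zero. We shall also need
$$B(s)=\int_0^1y^{-s}\sqrt{1-y^2}\,dy=\frac{\sqrt\pi}{4}\,\frac{\Gamma(\frac{1-s}{2})}{\Gamma(2-\frac s2)},$$
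which is holomorphic and has no zeros in $\re s<1$.

\begin{lemma}[Area and critical time]\label{area}
Let $W(\eps)=\int_0^1\mathcal N(2\eps y)\sqrt{1-y^2}\,dy$. Then
\begin{align}
A(S_\eps)&=\pi\eps^2+4\eps^2W(\eps)+O(\eps^\infty),\label{AW}\\
W(\eps)&=\int_0^1\big(T(2\eps y)+\tfrac12\big)\sqrt{1-y^2}\,dy+O(\eps^\theta).\label{WT}
\end{align}
\end{lemma}

\begin{proof}
Formula \eqref{AW} is Proposition~\ref{geom} with $\lambda=1$, after exchanging the sum and the integral. By \eqref{count} and the substitution $t=T(2\eps y)$, the error in \eqref{WT} equals
$$\frac1{2\eps}\int_{T(2\eps)}^\infty\saw(t)\,|d'(t)|\sqrt{1-\frac{d(t)^2}{4\eps^2}}\;dt.$$
The factor multiplying $\saw$ vanishes at both ends. It is the product of a decreasing function and an increasing function with values in $[0,1]$, so its total variation is at most $2|d'(T(2\eps))|=O(\eps/T(2\eps))$. Since $\saw$ has a bounded primitive, integration by parts bounds the error by $O(1/T(2\eps))=O(\eps^\theta)$.
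\end{proof}

\begin{lemma}[Development of the critical time]\label{devT}
There are real numbers $t_j,t_j'$, with $t_{-k}=|c|^\theta$ and $t_0'=\re\rho/(k+1)$, such that
\begin{equation*}
\begin{split}
T(\delta)=\sum_{j=-k}^{k-1}t_j\delta^{\frac j{k+1}}&+\sum_{j=0}^{k-1}t_j'\delta^{\frac j{k+1}}\log\delta\\
&-\frac{(\im\rho)^2}{2(k+1)^2|c|^\theta}\,\delta^\theta\log^2\delta+O(\delta^\theta|\log\delta|).
\end{split}
\end{equation*}
\end{lemma}

\begin{proof}
Write $\rho/k=\alpha+i\beta$ and $\xi=\tau^{-1}(t)^{-k}$, so that $t=\xi-(\alpha+i\beta)\log\xi$. Expanding $\log\hat G$, we have $\log g(t)=\Lambda(\xi)+O(\xi^{-2})$, where
$$\Lambda(\xi)=\log c-\nu\log\xi+\sum_{j=1}^{2k-1}\lambda_j\xi^{-j/k}.$$
For large real $t$, let $\sigma$ be the large real solution of $t=\sigma-\alpha\log\sigma$. Then $\xi=\sigma+i\beta\log\sigma+O(\sigma^{-1}\log\sigma)$. Taylor's formula of order two for $\Lambda$ at $\sigma$ gives
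\begin{equation}\label{logd}
\log d(t)=\re\Lambda(\sigma)+\beta\log\sigma\sum_{j=1}^{k-1}\frac jk\,\frac{\im\lambda_j}{\sigma^{1+j/k}}-\frac{\nu\beta^2\log^2\sigma}{2\sigma^2}+O\Big(\frac{\log\sigma}{\sigma^2}\Big).
\end{equation}

Define $\sigma_0$ by $\re\Lambda(\sigma_0)=\log\delta$. It is a convergent Laurent series in $\delta^{1/(k+1)}$ with leading term $(|c|/\delta)^\theta$. If $d(t)=\delta$, then \eqref{logd} first gives $\sigma-\sigma_0=O(\sigma_0^{-1/k}\log^2\sigma_0)$. We may therefore linearize \eqref{logd} at $\sigma_0$, at the cost of an error $O(\sigma_0^{-1-2/k}\log^4\sigma_0)$ in $\sigma$. Moreover, $-1/\re\Lambda'(\sigma_0)$ is $\sigma_0/\nu$ times a power series in $\sigma_0^{-1/k}$ with constant term $1$. Hence
\begin{equation}\label{Tsigma}
T=\sigma-\alpha\log\sigma=\sigma_0-\alpha\log\sigma_0+\log\sigma_0\sum_{j=1}^{k-1}\frac{b_j}{\sigma_0^{j/k}}-\frac{\beta^2\log^2\sigma_0}{2\sigma_0}+O\Big(\frac{\log\sigma_0}{\sigma_0}\Big).
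\end{equation}
Here the $b_j$ are real, and they vanish if $\lambda_1=\ldots=\lambda_{k-1}=0$. It remains to use that $\log\sigma_0+\theta\log\delta$ is a power series in $\delta^{1/(k+1)}$.
\end{proof}

\noindent\emph{Proof of Theorem~\ref{formal}.}
Inserting Lemma~\ref{devT} into Lemma~\ref{area} gives \eqref{dev}, with
$$\mathcal M=4\Big(\frac{|c|}2\Big)^{\theta}B(\theta),\qquad \mathcal R=\frac{\pi\re\rho}{k+1},\qquad \mathcal Q=-\frac{2(\im\rho)^2}{(k+1)^2}\Big(\frac2{|c|}\Big)^\theta B(-\theta).$$
The reflection formula for $\Gamma$ gives
$$B(\theta)B(-\theta)=\frac{\pi\tan(\pi\theta/2)}{2\theta(4-\theta^2)},$$
and \eqref{formulas} follows.

For optimality, take $f=\varphi^1$ and $\hat h=\mathrm{id}$. Then $\hat G=-\frac1ku^{k+1}\big(1-\frac aku^k+O(u^{2k})\big)$. So $\lambda_k=-a/k$ and the other $\lambda_j$ vanish. Thus all the terms of \eqref{Tsigma} which precede the $\log^2$ term depend only on $k$ and $\re a$. For $a$ and $\tilde a$ we take the orbits $\{\tau^{-1}(n):n\geq n_0\}$ with the same large $n_0$. This subtracts $n_0$ from both critical times, and Lemma~\ref{area} gives the claim.\qed

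\section{Proof of Theorem~\ref{main} and Corollary~\ref{dir}}\label{sec4}

We first show that fractal equivalence determines the product $\hat g\hat g^*$. The problem is then to separate the two factors. Both the logarithmic monodromy and the \'Ecalle--Voronin transitions act on each factor by a translation of time. When the translations for $\hat g$ and $\hat g^*$ differ, the factors can be separated. When they always agree, the orbit is of real type.

\begin{lemma}[Complex dimensions determine the distances]\label{zeta}
The function $\zeta_S$ is meromorphic in $\C$. If $S$ and $\tilde S$ are fractally equivalent, then $k=\tilde k$ and $d(t)-\tilde d(t)=O(t^{-\infty})$.
\end{lemma}

\begin{proof}
The function $\zeta_S$ is holomorphic for $\re s>\theta$. For $\theta<\re s<1$, Fubini's theorem gives
$$\int_0^\infty\eps^{s-1}W(\eps)\,d\eps=2^{-s}B(s)\int_0^\infty\delta^{s-1}\mathcal N(\delta)\,d\delta.$$
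The part $\eps>1$ of the left side is holomorphic for $\re s<1$, since $W(\eps)\leq\sum d_n/(2\eps)$. The function $\mathcal N$ vanishes for large $\delta$. For small $\delta_0$, the function
$$\int_0^{\delta_0}\delta^{s-1}\saw(T(\delta))\,d\delta=-\int_{T(\delta_0)}^\infty\saw(t)\,d(t)^{s-1}d'(t)\,dt$$
is entire. To see this, integrate by parts $m$ times. The function $\saw$ has periodic primitives of all orders, and by Cauchy's estimates the $m$-th derivative of $d^{s-1}d'$ is $O(t^{-\nu\re s-1-m})$, locally uniformly in $s$. By \eqref{count} and \eqref{AW}, we conclude that
\begin{equation}\label{mellin}
\zeta_S(s)-\frac\pi s-2^{2-s}B(s)\int_0^{\delta_0}\delta^{s-1}\big(T(\delta)+\tfrac12\big)\,d\delta
\end{equation}
is holomorphic in $\re s<1$.

Now $(d(t)/|c|)^{1/(k+1)}$ has a development in $x(1+x\LL)$, and its derivative with respect to $x$ tends to $1$. Inverting term by term, $T$ has a full development in the monomials $\delta^\gamma\log^p\delta$, with $\gamma=j/(k+1)$, $j\geq-k$, and finitely many $p$ for each $j$. Such a monomial contributes the principal part $(-1)^pp!/(s+\gamma)^{p+1}$ to the integral in \eqref{mellin}. This proves the meromorphic continuation.

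Since $B$ has no zeros in $\re s<1$, fractal equivalence forces $T$ and $\tilde T$ to have the same development. So $k=\tilde k$ and $T-\tilde T$ is flat. For $\delta=d(t)$ we have $d(t)-\tilde d(t)=\tilde d(\tilde T(\delta))-\tilde d(T(\delta))$, which is flat as well.
\end{proof}

\begin{lemma}[Separation of factors]\label{pair}
Let $m_1,\ldots,m_4\in-\nu x^k+x^{k+1}\LL$, and let $q_1,\ldots,q_4$ be holomorphic germs vanishing at $0$. Suppose that, for all small $w$,
$$e^{q_1(w)D}m_1+e^{q_2(w)D}m_2=e^{q_3(w)D}m_3+e^{q_4(w)D}m_4.$$
Then either $q_1=q_2=q_3=q_4$, or $(q_1,m_1)=(q_i,m_i)$ for some $i\in\{3,4\}$.
\end{lemma}

\begin{proof}
Group the terms with the same germ $q_i$, and let $I=\{i:q_i=q_1\}$. By Proposition~\ref{indep}, the sum of the $m_i$ over $I\cap\{1,2\}$ equals their sum over $I\cap\{3,4\}$. Comparing the coefficients of $x^k$, these two sets have the same size. So $I$ is $\{1,2,3,4\}$, $\{1,3\}$ or $\{1,4\}$.
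\end{proof}

\noindent\emph{Proof of Theorem~\ref{main}.}
Rotating each orbit, we may assume that both normalizing series have a positive linear coefficient. Put
$$f_1=f,\qquad f_2=f^*,\qquad f_3=\tilde f,\qquad f_4=\tilde f^*,$$
with the orbits $S$, $\tilde S$ and their mirror images. An index $i$ marks the objects attached to $f_i$. Thus $\rho_2=\bar\rho_1$, $\hat h_2=\hat h_1^*$, $\hat g_2=\hat g_1^*$, and similarly for the indices $3,4$. By Lemma~\ref{zeta}, the four germs have the same $k$, and
\begin{equation}\label{prod}
\hat g_1\hat g_2=\hat g_3\hat g_4\quad\text{in }\LL.
\end{equation}
The logarithmic derivatives $m_i=D\hat g_i/\hat g_i$ lie in $-\nu x^k+x^{k+1}\LL$ and satisfy $m_1+m_2=m_3+m_4$.

\smallskip
\emph{Step 1. If $\rho_1=\rho_i$ and $m_1=m_i$ for some $i\in\{3,4\}$, then (i) holds.}
By \eqref{prod} and our normalization, $\hat g_1$ and $\hat g_i$ have the same leading coefficient. So $\hat g_i/\hat g_1-1$ lies in $x\LL$ and is annihilated by $D$. By Proposition~\ref{ring}(ii), $\hat g_i=\hat g_1$. Since $\hat g=(e^D-1)\hat\psi$, the same proposition gives $\hat\psi_i=\hat\psi_1$. The two series $\hat u$ coincide because $\rho_i=\rho_1$, and hence $\hat h_i=\hat h_1$. Therefore $f_i=f_1$. By the uniqueness in Proposition~\ref{EV}(i) and by \eqref{psi}, the two orbits agree for large $n$. This is (i).

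From now on we assume that the hypothesis of Step 1 fails.

\smallskip
\emph{Step 2. The numbers $\rho_i$ are equal and real.}
The series $m_i$ is obtained by substituting $\hat u_i$ into the power series $X_i\hat G_i/\hat G_i$. By Proposition~\ref{ring}, $\partial_Lm_i=\frac{\rho_i}kDm_i$, and so $e^{w\partial_L}m_i=e^{w\rho_iD/k}m_i$. Apply $e^{w\partial_L}$ to $m_1+m_2=m_3+m_4$. Lemma~\ref{pair}, with $q_i=\rho_iw/k$, gives $\rho_1=\rho_2=\rho_3=\rho_4$.

Thus the four germs have the same real model $X$. Let $h_{i,j}$ and $P_{i,j}$ be given by Proposition~\ref{EV} for $f_i$.

\smallskip
\emph{Step 3. For each $j$, $P_{1,j}=P_{2,j}=P_{3,j}=P_{4,j}$.}
Now \eqref{prod} is an identity $\hat G_1\hat G_2=\hat G_3\hat G_4$ in $\C[[u]]$. The functions $G_{i,j}=(f_i-\mathrm{id})\circ h_{i,j}$ have the Gevrey developments $\hat G_i$ on $V_j$. By Watson's lemma,
\begin{equation}\label{sect}
G_{1,j}G_{2,j}=G_{3,j}G_{4,j}\quad\text{on }V_j,\qquad 0\le j\le 2k.
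\end{equation}

Fix $j<2k$, and put $\kappa=(-1)^j$ and $q_i=P_{i,j}$. The branch of $\tau^{-1}$ with values in $V_j$ is defined for $|\arg(\kappa t)|<2\pi/3$ and large $|t|$. Let $\gamma_i=G_{i,j}\circ\tau^{-1}$ there. The bisector of $V_j\cap V_{j+1}$ corresponds asymptotically to $\arg(\kappa t)=-\pi/2$. Near this direction, \eqref{sect} for $j+1$ and Proposition~\ref{EV}(ii) give
\begin{equation}\label{shift}
\gamma_1\big(t+q_1(w)\big)\,\gamma_2\big(t+q_2(w)\big)=\gamma_3\big(t+q_3(w)\big)\,\gamma_4\big(t+q_4(w)\big),\qquad w=e^{-2\pi i\kappa t}.
\end{equation}
For large $R$, both sides are holomorphic on the convex domain
$$\Omega=\{t:\ |\arg(\kappa t)|<3\pi/5,\ \im(\kappa t)<-R\}.$$
So \eqref{shift} holds on all of $\Omega$.

Fix a small $w\neq0$. The domain $\Omega$ contains a sequence $t_0+\kappa n$, $n\geq0$, on which $e^{-2\pi i\kappa t}=w$. The points $u_n=\tau^{-1}(t_0+\kappa n)$ tend to $0$ tangentially to the bisector of $V_j$. With $w$ held fixed, the function
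$$\big(G_{1,j}\circ\varphi^{q_1(w)}\big)\big(G_{2,j}\circ\varphi^{q_2(w)}\big)-\big(G_{3,j}\circ\varphi^{q_3(w)}\big)\big(G_{4,j}\circ\varphi^{q_4(w)}\big)$$
has a power series development around this bisector, and it vanishes at every $u_n$. Hence its development is zero:
$$\big(\hat G_1\circ\varphi^{q_1(w)}\big)\big(\hat G_2\circ\varphi^{q_2(w)}\big)=\big(\hat G_3\circ\varphi^{q_3(w)}\big)\big(\hat G_4\circ\varphi^{q_4(w)}\big).$$
Take logarithmic derivatives along $X$, use that $p\circ\varphi^q=e^{qX}p$ for $p\in\C[[u]]$, and substitute $u=\hat u$. The result is the hypothesis of Lemma~\ref{pair}. Its second alternative has been excluded, so $q_1=q_2=q_3=q_4$.

\smallskip
\emph{Step 4. Conclusion.}
By Step 3, the maps $h_{3,j}\circ h_{1,j}^{-1}$ for consecutive $j$ agree on the overlaps. They define a holomorphic map on a punctured neighborhood of $0$, which extends to a germ of a diffeomorphism $H$. It conjugates $f$ to $\tilde f$, and $H(z_n)=\tilde z_n$ for large $n$ by \eqref{psi}.

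In the same way, the maps $h_{2,j}\circ h_{1,j}^{-1}$ define a holomorphic germ $J$ with $J'(0)=1$ and $J(z_n)=\bar z_n$ for large $n$. Then $z+J(z)$ is a holomorphic coordinate in which these $z_n$ are real. So $S$ is of real type, and so is its image $\tilde S$. This is (ii).\qed

\medskip
\noindent\emph{Proof of Corollary~\ref{dir}.}
The areas agree, so Theorem~\ref{main} applies. We only have to treat the case where $H$ is a reflection. After rotating both orbits by the same angle, $H(z)=\bar z$. Then $\tilde f=f^*$ as germs. The sequences $\tilde z_n$ and $\bar z_n$ are orbits of one injective map, defined on the larger of the two discs. They agree for large $n$, and hence for all $n$. So the centers of mass of $S_\eps$ and $\tilde S_\eps$ are complex conjugate. They have the same direction, so they are real.

Put $y_n=\frac12\im(z_n+z_{n+1})$. Apply Proposition~\ref{geom} with $\lambda=\im$ at the radii $\eps/2$ and $\eps$, divide by the squares of the radii and subtract. We get
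\begin{equation}\label{mom}
\sum_{n\geq0}\Big(F\Big(\frac{d_n}\eps\Big)-F\Big(\frac{d_n}{2\eps}\Big)\Big)y_n=O(\eps^\infty).
\end{equation}
Suppose that $\hat\psi\neq\hat\psi^*$. Then $y_n\sim Cn^{-\gamma}\log^pn$ for some $C\neq0$, $\gamma$ and $p$. Only indices with $d_n<2\eps$ contribute to \eqref{mom}, so for small $\eps$ all its nonzero terms have the same sign. Since $d_{n+1}/d_n\to1$, some index satisfies $\eps/2\leq d_n\leq\eps$. The corresponding term is at least a fixed power of $\eps$ in absolute value, which contradicts \eqref{mom}.

Hence $\hat\psi$ is real. The identity $\partial_L\hat\psi=\frac\rho kD\hat\psi$ shows that $\rho$ is real. Then $\hat u$, $\hat h$ and $f$ are real, and $\tilde f=f^*=f$.\qed

\begin{remark}[All orders are needed]\label{finite}
Take any two germs of the same formal type, and any $N$. After a polynomial change of variables in one of them, their normalizing series agree modulo $u^N$. Then $d_n-\tilde d_n=O(n^{-1-N/k})$. The function $F$ of Proposition~\ref{geom} is Lipschitz and is constant on $[1,\infty)$, so the areas differ by $O(\eps^{1+N/(k+1)})$. Thus no finite order of precision distinguishes the analytic classes inside a formal class.
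\end{remark}

\section{Proof of Theorem~\ref{flex}}\label{sec5}

We bend the arc while keeping the distances between consecutive points. This is easy at the formal level, and the difficulty is to obtain a convergent germ.

Let $\chi$ be a germ of a holomorphic diffeomorphism such that $x_n=\chi^{-1}(z_n)$ is real for large $n$. The germ $\Phi=\chi^{-1}\circ f\circ\chi=z+\alpha z^{k+1}+\ldots$ is real. Write $\Delta p=p\circ\Phi-p$. There is a real germ $\ell$ of order $k+1$ such that $\ell^2=\Delta\chi\cdot\Delta\chi^*$, and then $d_n=|\ell(x_n)|$ for large $n$.

Since $\Delta z^j=j\alpha z^{j+k}+\ldots$, the operator $\Delta$ maps $z\C[[z]]$ bijectively onto $z^{k+1}\C[[z]]$. For $b\in\R$, define an invertible formal series $\hat H_b$ by
$$\Delta\hat H_b=\ell(z)\exp(ibz^{k+1}).$$

\begin{lemma}[Convergent bending]\label{bend}
For each real $b\neq0$ there is a holomorphic germ $H_b=\hat H_b+O(z^{3k+3})$ such that $\Delta H_b\cdot\Delta H_b^*=\ell^2$.
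\end{lemma}

\begin{proof}
Let $N=3k+3$, let $P$ be the Taylor polynomial of $\hat H_b$ of degree $2N$, and let $\gamma=\Delta P$. Then $\ell^2-\gamma\gamma^*=z^{2N}E$ for a real holomorphic germ $E$. We look for $H_b=P+p$ with $p=z^Nq$. Put $\nabla q=(\Phi/z)^N\,q\circ\Phi-q$, so that $\Delta p=z^N\nabla q$. The equation becomes
\begin{equation}\label{nonlin}
\gamma^*\Delta p+\gamma\,\Delta p^*=z^{2N}\big(E-\nabla q\cdot\nabla q^*\big).
\end{equation}

\emph{Step 1. Two right inverses of the linear part.} Let the subscript $-$ denote composition with $\Phi^{-1}$, and put $\omega=\gamma\gamma_-^*-\gamma^*\gamma_-$. Then $\omega^*=-\omega$, and
$$\omega=2i\,\ell\,\ell_-\sin\big(b(z^{k+1}-z_-^{k+1})\big)+O(z^{2N})$$
has order exactly $4k+3$. For every $p$,
$$\gamma^*\Delta p+\gamma\Delta p^*=(\gamma_-^*p+\gamma_-p^*)\circ\Phi-(\gamma^*p+\gamma p^*).$$
Let $U$ be a real germ divisible by $z^{2N}$. For $p=\gamma_-U/\omega$, the two brackets are $0$ and $-U$. For $p=\gamma U_-/\omega$, they are $U_-$ and $0$. In both cases $\gamma^*\Delta p+\gamma\Delta p^*=U$.

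So, to solve \eqref{nonlin}, it suffices to find a germ $q$ and real germs $U_0,U_1$ with
\begin{equation}\label{fix}
U_0+U_1=E-\nabla q\cdot\nabla q^*,\qquad q=\alpha_0U_0+\alpha_1\,U_1\circ\Phi^{-1},
\end{equation}
where
$$\alpha_0=\frac{z^N\gamma_-}{\omega},\qquad \alpha_1=\frac{z_-^{2N}\gamma}{z^N\omega}.$$
Both $\alpha_0$ and $\alpha_1$ are holomorphic and vanish at $0$, since their order is $N+(k+1)-(4k+3)=1$.

\emph{Step 2. A splitting which preserves the domain.} Write $K_r=K(0,r)$. If $q$ is holomorphic on $K_r$, the right side of the first equation in \eqref{fix} is holomorphic on $K_r\cap\Phi^{-1}(K_r)$. We split it into parts holomorphic on $K_r$ and on $\Phi^{-1}(K_r)$, using the Cauchy transform as in the classical Cousin problem.

For small $r$, let $\mathcal X$ be the Banach space of bounded continuous functions $q$ on $K_{2r}$ whose distributional derivative $\bar\partial q$ is bounded and vanishes on $K_r$. Its norm is
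$$\|q\|=\sup|q|+r\|\bar\partial q\|_\infty.$$
The elements of $\mathcal X$ are holomorphic on $K_r$. The product rule and the chain rule for holomorphic changes of variable hold for such functions, by mollification, and $\bar\partial(q^*)=(\bar\partial q)^*$.

Choose a smooth real radial function $\eta$, equal to $1$ on $K_r$, with compact support in $K_{3r/2}$ and with $|\bar\partial\eta|\leq C/r$. For small $r$ we have $\Phi(K_{3r/2})\subset K_{2r}$. For $q\in\mathcal X$, put
$$\mu=\bar\partial\big(\eta\,(E-\nabla q\cdot\nabla q^*)\big).$$
This is a bounded function with support in $K_{3r/2}$. It satisfies $\mu^*=\mu$ and vanishes on $K_r\cap\Phi^{-1}(K_r)$. With $dA$ the area element, define on all of $\C$
$$U_0(z)=\frac1\pi\int_{\C\setminus K_r}\frac{\mu(v)}{z-v}\,dA(v),\qquad U_1(z)=\frac1\pi\int_{K_r}\frac{\mu(v)}{z-v}\,dA(v).$$
These functions are continuous, invariant under $*$, and bounded by $Cr\|\mu\|_\infty$. Their $\bar\partial$-derivatives are the restrictions of $\mu$ to $\C\setminus K_r$ and to $K_r$. Hence $U_0$ is holomorphic on $K_r$ and $U_1$ is holomorphic on $\Phi^{-1}(K_r)$, so $U_0$ and $U_1\circ\Phi^{-1}$ belong to $\mathcal X$. By the Cauchy--Pompeiu formula, the first equation of \eqref{fix} holds on $K_r$.

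\emph{Step 3. Contraction.} On the closed unit ball of $\mathcal X$, the map $q\mapsto r\mu\in L^\infty$ is bounded and Lipschitz, with constants independent of small $r$. Indeed, it is a constant plus a bounded real-quadratic map. The same is then true of $q\mapsto(U_0,U_1\circ\Phi^{-1})\in\mathcal X^2$. Multiplication by $\alpha_0$ or $\alpha_1$ has norm $O(r)$ on $\mathcal X$. So, for small $r$, the map $q\mapsto\alpha_0U_0+\alpha_1U_1\circ\Phi^{-1}$ is a contraction of the closed unit ball into itself. Its fixed point is holomorphic near $0$ and solves \eqref{fix}.
\end{proof}

\noindent\emph{Proof of Theorem~\ref{flex}.}
For $b\ne0$, let $f_b=H_b\circ\Phi\circ H_b^{-1}$. For large $n_0$, the points $H_b(x_n)$, $n\geq n_0$, form an attracting orbit of $f_b$ of real type. By Lemma~\ref{bend}, its consecutive distances are $|\Delta H_b(x_n)|=|\ell(x_n)|=d_n$. The formula of Proposition~\ref{geom} is exact for orbits of real type. So this orbit and $S^f(z_{n_0})$ have the same area for $\eps<\eps_0$, where $\eps_0>0$. We can take $1/\eps_0$ to be an integer, and then one pair $(n_0,\eps_0)$ serves for uncountably many $b$.

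It remains to compare the germs $f_b$. From the definition of $\hat H_b$,
$$H_b\circ\hat H_0^{-1}=z+ibCz^{k+2}+O(z^{k+3}),$$
where $C\neq0$ does not depend on $b$. Write $\hat f_0=\hat H_0\circ\Phi\circ\hat H_0^{-1}=z+\alpha'z^{k+1}+\ldots$. Conjugating by the series above gives
$$f_b=\hat f_0+ibC\alpha'z^{2k+2}+O(z^{2k+3}).$$
So the germs $f_b$ are distinct and all begin with $z+\alpha'z^{k+1}$. Only $2k$ rotations and reflections preserve this initial part. Each congruence class therefore contains at most $2k$ of the germs $f_b$, and the theorem follows.\qed

\begin{remark}[An explicit pair]
Let
$$g_1(t)=\frac{t^2+1}{t(t+1)(t+2)(t+3)},\qquad g_2(t)=\frac{(t+i)^2}{t(t+1)(t+2)(t+3)}.$$
Each $g_j$ has simple poles at integers, with residues adding up to zero. So $g_j(t)=\psi_j(t+1)-\psi_j(t)$ for a rational function $\psi_j\sim-1/t$. The parabolic germs $\psi_j\circ(\psi_j^{-1}+1)$ have the orbits $\{\psi_j(n):n\geq n_0\}$. Since $|g_1|=|g_2|$ on $\R$, their areas agree for small $\eps$. The first orbit lies on a line and the second does not.
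\end{remark}

\section{Perspectives}\label{sec6}

\subsection{Explicit moduli}
Theorem~\ref{main} is a uniqueness statement. For real orbits, \cite{KMRR} expresses the moduli through the singularities of an integral transform of the tube function. We do not have such a formula in terms of the area of a general complex orbit.

\subsection{Other multipliers}
If $f'(0)$ is a primitive $q$-th root of unity and $f^{\circ q}\ne\mathrm{id}$, our results apply to each orbit of $f^{\circ q}$. An attracting orbit of $f$ is a union of $q$ such orbits. We do not know what can be read from the area for this union alone.

\section{Appendix}\label{sec7}

\begin{proposition}[Formal calculus]\label{ring}\
\begin{itemize}
\item[(i)] In a sector around $\R_+$, the function $\tau^{-1}(t)$ has a development $\hat u=x-\rho k^{-2}x^{k+1}L+\ldots\in x(1+x^k\LL)$. For every $p\in\C[[u]]$,
$$D\big(p(\hat u)\big)=(Xp)(\hat u),\qquad \partial_L\big(p(\hat u)\big)=\frac\rho k\,D\big(p(\hat u)\big).$$
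\item[(ii)] The derivations $D$ and $\partial_L$ commute. Every nonzero power series in $D$ with constant coefficients acts injectively on $x\LL$.
\end{itemize}
\end{proposition}

\begin{proof}
(i) For $u=xe^v$, the equation $\tau(u)=t$ reads $e^{-kv}=1+\rho x^k(L/k-v)$. By the implicit function theorem, $v$ is a convergent power series in $x^k$ and $x^kL$ without constant term. This gives $\hat u$. Now apply $D$ and $\partial_L$ to $\hat u^{-k}+\rho(v-L/k)=x^{-k}$. We get
$$(\rho-k\hat u^{-k})\frac{D\hat u}{\hat u}=1,\qquad (\rho-k\hat u^{-k})\frac{\partial_L\hat u}{\hat u}=\frac\rho k.$$
Both identities follow by the chain rule.

(ii) For a polynomial $\Pi$ we have $D(x^j\Pi(L))=x^{j+k}\big(\Pi'-\frac jk\Pi\big)$. So $D$ commutes with $\partial_L$, and it raises the order in $x$ of each nonzero element of $x\LL$ by exactly $k$. The lowest term of a power series in $D$ therefore cannot be cancelled by the other terms.
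\end{proof}

The next proposition is a version of the decomposition into crescents in \cite[Appendix]{R1}. We include a proof because, for $k=1$, the curve carrying the orbit may have unbounded curvature. Put
$$F(y)=2\int_0^{\min(y,1)}\sqrt{1-v^2}\,dv.$$

\begin{proposition}[Geometry of $\eps$-neighborhoods]\label{geom}
For every real affine function $\lambda$ on the plane,
\begin{equation*}
\begin{split}
\int_{S_\eps}\lambda\,dA=\frac{\pi\eps^2}2\big(\lambda(z_0)+\lambda(0)\big)+2\eps^2\sum_{n\geq0}F\Big(\frac{d_n}{2\eps}\Big)\lambda\Big(\frac{z_n+z_{n+1}}2\Big)+O(\eps^\infty).
\end{split}
\end{equation*}
If $S$ is of real type, the remainder vanishes for small $\eps$.
\end{proposition}

\begin{proof}
Rotate so that $\hat h'(0)>0$. By Proposition~\ref{ring}(i), as a function of $x=t^{-1/k}$, the curve $\psi$ satisfies $\psi_x\to\hat h'(0)$ and $\psi_{xx}=O(|\log x|)$. So for some $n_1$ the points $z_n$, $n\geq n_1$, lie in order on a graph $\xi+i\eta(\xi)$, $\xi>0$, with $|\eta'|\leq1$ and $\eta''=O(|\log\xi|)$.

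Fix $N$ and let $M=\lfloor\eps^{-N}\rfloor$. We claim that, for small $\eps$ and every $v\in\C$, the set $I(v)=\{n\leq M:|v-z_n|<\eps\}$ consists of consecutive integers. The discs with $n<n_1$ meet no other disc. Suppose then that $I(v)$ contains $n'$ and $n''$, with $n_1\le n'<n''$. On the part of the graph between $z_{n'}$ and $z_{n''}$ we have $|\eta-\im v|\leq3\eps$ and $\eta''=O(\log M)$. Hence
$$\frac{d^2}{d\xi^2}\,|\xi+i\eta(\xi)-v|^2=2\big(1+\eta'^2+(\eta-\im v)\eta''\big)>0.$$
By convexity, this part of the graph lies in $K(v,\eps)$, which proves the claim.

Consequently, the indicator function of $\bigcup_{n\leq M}K(z_n,\eps)$ is
$$\sum_{n\leq M}\mathbf 1_{K(z_n,\eps)}-\sum_{n<M}\mathbf 1_{K(z_n,\eps)\cap K(z_{n+1},\eps)}.$$
The $n$-th intersection has area $\pi\eps^2-2\eps^2F(d_n/2\eps)$ and is symmetric about $(z_n+z_{n+1})/2$. Integrating $\lambda$, we get the stated formula for this finite union, with no remainder, with $\lambda(z_M)$ in place of $\lambda(0)$, and with the sum over $n<M$.

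Both $\sup_{n\geq M}|z_n|$ and $\sum_{n\geq M}d_n$ are $O(M^{-1/k})$, and $F(y)\leq2y$. So passing to the whole orbit changes each side by $O(M^{-1/k})=O(\eps^{N/k})$, and $N$ is arbitrary.

If $S$ is of real type, we take the analytic arc as the graph. Then $\eta''$ is bounded, so for small $\eps$ the claim holds for every $M$, and we let $M\to\infty$.
\end{proof}

\begin{proposition}[Independence of translations]\label{indep}
Let $q_1,\ldots,q_n$ be distinct holomorphic germs vanishing at $0$, and let $M_1,\ldots,M_n\in x\LL$. If $\sum_ie^{q_i(w)D}M_i=0$ for all small $w$, then $M_1=\ldots=M_n=0$.
\end{proposition}

\begin{proof}
Each coefficient of the sum is holomorphic in $w$. Differentiating $l$ times, $0\leq l<n$, we get
$$\sum_i\Pi_{l,i}(w,D)\,e^{q_i(w)D}M_i=0.$$
Here $\Pi_{l,i}$ is a polynomial in $D$ of degree at most $l$, and its coefficient of $D^l$ is $q_i'(w)^l$. So the coefficient of $D^{n(n-1)/2}$ in $\det(\Pi_{l,i})$ is the Vandermonde determinant of $q_1'(w),\ldots,q_n'(w)$. The germs $q_i'$ are distinct, so we can fix $w$ at which it is nonzero. By Cramer's rule, $\det(\Pi_{l,i})\,e^{q_i(w)D}M_i=0$ for every $i$. Proposition~\ref{ring}(ii) gives $M_i=0$.
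\end{proof}

\end{document}
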